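\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}(2,\mathbb Z)}
\newcommand{\bbA}{\mathbb A}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\gen}[1]{\mathscr G_{#1}}
\newcommand{\Bass}{\mathbf{Bass}}
\newcommand{\tO}{\widetilde O}

\title{Stallings foldings over virtually free groups\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the folded graph of a subgroup of a fixed virtually free group in time $O(N)$, where $N$ is the total length of the generators. This improves the $O(N\log^*N)$ bound of Cookson and Touikan, and it is optimal. We then allow exponents written in binary, and decide subgroup membership with $L\log^{O(1)}L$ bit operations on inputs of size $L$. In particular, subgroup membership in $\GL$ can be decided in time quasi-linear in the number of digits of the matrices. Under the strong exponential time hypothesis, no such bound holds for powers of arbitrary words.
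\end{abstract}

\section{Introduction}

Stallings \cite{Sta} attached to each finitely generated subgroup of a free group a finite graph, obtained by folding a bouquet of its generators. Membership in the subgroup is tested by reading words in this graph \cite{KM}. Touikan \cite{Tou} showed how to fold generators of total length $N$ in time $O(N\log^*N)$, and Cookson and Touikan \cite{CT} extended this bound to virtually free groups. They deduced that subgroup membership in $\GL$ takes $O(N\log^*N)$ operations, where $N$ is the sum of the absolute values of the matrix entries.

These bounds exceed the size of the input for two reasons. The factor $\log^*N$ comes from a disjoint set data structure. For matrices there is a much larger loss, since $N$ can be exponential in the number of digits. We remove the first loss completely and the second up to logarithmic factors. For matrices the result is the following.

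\begin{thm}\label{thm:intro}
Given $A,G_1,\ldots,G_m\in\GL$ with entries in binary, of total length $L$, one can decide whether $A\in\langle G_1,\ldots,G_m\rangle$, and compute the index of this subgroup, with $L\log^{O(1)}L$ bit operations.

Membership can also be decided with $O(N)$ pointer and arithmetic operations, where $N$ is the sum of the absolute values of the entries.
\end{thm}

\begin{conv}
All algorithms are deterministic and all bounds are worst case. Linear bounds count pointer operations and operations on integers of bounded size, as in \cite{CT}, unless we say otherwise. Bounds for binary input count bit operations on a random access machine. We write $\tO(t)$ for $t$ times a fixed power of the logarithm of the input size.
\end{conv}

\subsection{Main results}

A finitely generated group is virtually free exactly when it is the fundamental group of a finite graph of finite groups \cite{KPS}. The terminology in our main theorem is recalled in Section \ref{sec:gog}.

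\begin{thm}\label{thm:main}
Fix a finite graph of finite groups $\bbA$, with alphabet $X$ and base vertex $v$. Given words $W_1,\ldots,W_n$ of total length $N$ whose values generate a subgroup $H\le\pi_1(\bbA,v)$, one can construct in time $O(N)$ a folded graph $(\calA_F,v_0)$ such that a reduced loop word labels a loop at $v_0$ if and only if its value lies in $H$.

When the $W_i$ are loop words, the time is $O(MN\log(|X|+1))$ with an absolute constant. Here $M=\max_u|\bbA_u|(|\gen u|+1)$, and $\gen u$ is the given generating set of the vertex group $\bbA_u$.
\end{thm}

\begin{cor}\label{cor:linear}
In a fixed finitely generated virtually free group, with elements given by words and subgroups by generators, subgroup membership, equality of subgroups and freeness of a subgroup are decidable in linear time.
\end{cor}

The \emph{length} of an integer $n$ is $1+\lceil\log_2(|n|+1)\rceil$. An \emph{exponent word} over a set $Y$ is an expression $y_1^{n_1}\cdots y_k^{n_k}$ with $y_i\in Y$ and $n_i\in\Z$. Its \emph{size} is the sum of the lengths of the $n_i$.

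\begin{thm}\label{thm:exp}
Fix a virtually free group $G$ and any finite generating set $Y$. Given exponent words $W_1,\ldots,W_n,U_1,\ldots,U_m$ of total size $L$, one can determine which $U_j$ lie in $H=\langle W_1,\ldots,W_n\rangle$ with $\tO(L)$ bit operations. If $G$ is not virtually cyclic, $[G:H]$ can be computed within the same bound.
\end{thm}

Since $Y$ is arbitrary, this covers powers of any fixed finite set of words. Proposition \ref{prop:lower} shows that, under the strong exponential time hypothesis, a single power of a word supplied with the input already rules out time $O(L^{2-\eta})$ for every $\eta>0$. We have not optimized the power of the logarithm in Theorem \ref{thm:exp}. Nor do we know whether the factor $\log(|X|+1)$ in Theorem \ref{thm:main}, which is the cost of writing a letter in binary, can be avoided.

\subsection{Relationship to other work}

Folding algorithms for graphs of groups and for virtually free groups appear in \cite{KWM,ME,SSV}. The fastest that we know of are those of \cite{Tou,CT}, in which $\log^*$ can be replaced by the inverse Ackermann function. To our knowledge the linear bound is new even for free groups. The uniform bound stated in \cite{CT} is $O(Q\log^*Q)$ with $Q=|X|(K+M)N$, where $K$ is the length of the longest relator.

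The idea of saturating the bouquet and then folding as in a free group is that of \cite{CT}, and we use it with small changes. What is new in Theorem \ref{thm:main} is the order of the folds. We keep a list of pending coincidences, as in coset enumeration \cite{TC}, and process the whole list at once by a graph search. Graph search also replaces disjoint sets in the linear unification algorithm for acyclic terms \cite{PW}.

For binary input, Gurevich and Schupp \cite{GS} proved that membership is decidable in polynomial time in $\mathrm{PSL}(2,\Z)$ and for exponent words over a free basis. Lohrey \cite{Loh} obtained polynomial time for powers of arbitrary words in virtually free groups, and for membership and index in $\GL$. Linton \cite{Lin} did so for subgroups of free groups generated by a bounded number of straight-line programs. We know of no earlier quasi-linear bound for these problems. Like Lohrey, we pass to a free subgroup of finite index and use the fact that different periodic words have short overlaps. Our main new tool is Proposition \ref{prop:Z}. Its use of leading digits at doubling precisions is in the spirit of fast gcd algorithms \cite{Sch} and scaled remainder trees \cite{Ber}.

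\subsection{Structure of the paper}

Section \ref{sec:gog} fixes notation. Section \ref{sec:algo} gives the linear time algorithm, and Section \ref{sec:correct} proves that it is correct. Most of the work is in Section \ref{sec:Z}, which treats graphs with integer weights. Section \ref{sec:exp} deduces Theorem \ref{thm:exp}. Section \ref{sec:app} contains the proofs of Corollary \ref{cor:linear}, the lower bound and Theorem \ref{thm:intro}.

\section{Graphs of groups and labelled graphs}\label{sec:gog}

\subsection{Graphs of groups}

Let $A$ be a finite connected directed graph. A \emph{graph of finite groups} $\bbA$ over $A$ consists of finite groups $\bbA_u$ and $\bbA_e$ for the vertices and edges, with injections $i_e:\bbA_e\to\bbA_{i(e)}$ and $t_e:\bbA_e\to\bbA_{t(e)}$. For the reversed edge $e^{-1}$, the roles of $i$ and $t$ are exchanged. The group $\Bass(\bbA)$ is generated by the vertex groups and the edges, subject to
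\[
i_e(h)\,e=e\,t_e(h)\qquad(h\in\bbA_e).
\]
We assume that $\bbA$ is specified by the Cayley graphs of the $\bbA_u$, for disjoint generating sets $\gen u$, and by the lists of pairs $(i_e(h),t_e(h))$. The alphabet $X$ consists of the edges of $A$ and the sets $\gen u$. The \emph{value} of a word $W$ in $\Bass(\bbA)$ is written $\epsilon(W)$.

Regard the letters of $\gen u$ as extra loops at $u$. A \emph{path word} is a word that spells a path in this enlarged graph, and a \emph{loop word} is a path word from $v$ to $v$. The values of the loop words form the group $\pi_1(\bbA,v)$. A \emph{pinch} is a subword $fVf^{-1}$, where $f$ is an edge of $A$ or its reverse and $V$ is a word over $\gen{t(f)}$ with value in $t_f(\bbA_f)$. A path word is \emph{reduced} if it has no pinch. (In \cite{CT} it must also be freely reduced, which we do not need.) We use the normal form theorem in the following version.

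\begin{thm}[{\cite[\S I.5.2]{Ser}, \cite[\S1]{Bas}}]\label{thm:nf}
Suppose that two reduced loop words have the same value. Then they have the same sequence of edge letters. Writing them as $V_0f_1V_1\cdots f_kV_k$ and $V_0'f_1V_1'\cdots f_kV_k'$, there are $h_j\in\bbA_{f_j}$ such that
\[
\epsilon(V_j')=t_{f_j}(h_j)^{-1}\,\epsilon(V_j)\,i_{f_{j+1}}(h_{j+1})\qquad(0\le j\le k),
\]
where the factors involving $h_0$ and $h_{k+1}$ are omitted.
\end{thm}

\subsection{Folding}

Let $\calD$ be a finite directed graph with edges labelled in a set $X$. An \emph{arrow} is an edge together with a direction of travel; travelling backwards inverts the label. A \emph{fold} identifies two arrows that have the same origin and label, and identifies their endpoints. A graph is \emph{folded} if no fold is possible. Write $y\approx y'$ if some path from $y$ to $y'$ has a label that is trivial in the free group $F(X)$. The following facts are standard \cite{Sta,KM}.

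\begin{lem}\label{lem:fold}
All maximal sequences of folds lead to the same quotient $\calD_F$. The paths between two vertices of $\calD$ and the paths between their images represent the same subset of $F(X)$. Two vertices $y,y'$ have the same image if and only if $y\approx y'$.
\end{lem}

\section{The folding algorithm}\label{sec:algo}

\subsection{Folding in rounds}

Disjoint sets are used in \cite{Tou} to find the current endpoints of an edge. We avoid them by keeping the stored graph folded. Its degrees are then bounded, so endpoints can be updated directly.

\begin{prop}\label{prop:rounds}
Let $\calD$ be an $X$-labelled graph with $V$ vertices and $E$ edges. Then $\calD_F$ and the map $\calD\to\calD_F$ can be computed in time $O(V+E\log(|X|+1))$, with an absolute constant.
\end{prop}

\begin{proof}
Suppose first that $|X|\le3$. We store a graph $\calE$ and a list $P$ of pairs of its vertices. Every edge points to its two ends, and every vertex has a doubly linked list of the arrows leaving it. Let $\calE/P$ be the result of gluing the two vertices of each pair. Between rounds, the following holds:
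\begin{equation}\label{eq:inv}
\text{$\calE$ is folded, and $\calE/P$ is obtained from $\calD$ by folds.}
\end{equation}
To start, detach each edge of $\calD$ from its ends, give it two new ends, and pair each new end with the old one. Then \eqref{eq:inv} holds and $|P|=2E$. While $P$ is nonempty, perform the following round.
\begin{enumerate}
\item Regard $P$ as the edge set of a graph on the vertices that occur in it. Find the components of this graph by depth-first search, and choose a representative in each.
\item Move the arrows at every other vertex of a component to its representative, and delete that vertex. Empty $P$.
\item For each representative and each $x\in X^{\pm1}$ in turn, scan the arrows leaving the representative. Keep the first arrow $\alpha$ labelled $x$. For each further arrow $\alpha'$ labelled $x$, put the pair of endpoints of $\alpha$ and $\alpha'$ in $P$, and delete the edge of $\alpha'$.
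\end{enumerate}
Step 2 does not change $\calE/P$, and each deletion in step 3 is a fold of $\calE/P$. Only representatives have gained arrows, so $\calE$ is folded after step 3. No vertex is deleted in step 3, so the new pairs consist of existing vertices. Thus \eqref{eq:inv} is preserved, and $\calE=\calD_F$ when $P$ is empty.

A round that begins with $p$ pairs involves at most $2p$ vertices. Each has at most six arrows at the start of the round, so the round costs $O(p)$. Every pair after the first $2E$ is created by deleting an edge. Hence there are at most $3E$ pairs in all, and the rounds cost $O(E)$. Let each deleted vertex or edge point to the one that replaced it. One pass in reverse order of deletion then gives the quotient map.

For general $X$, assign to the letters distinct positive words $\beta(x)$ in two symbols $a,b$, of length $\lceil\log_2|X|\rceil$. The map $x\mapsto\beta(x)\,t\,\beta(x)^{-1}$ embeds $F(X)$ in $F(a,b,t)$. Subdivide the edges accordingly and fold. The relation $\approx$ on the original vertices is unchanged. If the $t$-edges of two original edges, labelled $x$ and $x'$, are identified, then their origins are joined by a path representing $\beta(x)\beta(x')^{-1}$. This element must lie in the normal closure of $t$, so $x=x'$ and the origins are equivalent. The converse is clear. So we obtain the identifications of both vertices and edges.
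\end{proof}

\subsection{An example}

Let $\calE$ be the cycle $0\to1\to\cdots\to5\to0$ with all labels $a$, and let $P$ consist of $(0,2)$. The first round merges $2$ into $0$, deletes the former edges $2\to3$ and $5\to0$, and creates the pairs $(1,3)$ and $(1,5)$. The second round merges $1,3,5$ at once, deletes both edges at $4$, and creates $(0,4)$ twice. The third round merges $4$ into $0$ and leaves the graph of $\langle a^2\rangle$.

\subsection{The algorithm for a graph of groups}\label{sec:sat}

Let $W_1,\ldots,W_n$ be loop words of total length $N\ge1$.
\begin{enumerate}
\item Form the bouquet $\calA_0$ of the $W_i$, with base vertex $o$. Each vertex $y$ lies over a vertex $[y]$ of $A$, its \emph{type}.
\item Form the graph $\calA_1$ with vertices $(y,g)$, for $g\in\bbA_{[y]}$, and these edges:
\begin{itemize}
\item $(y,g)\xrightarrow{a}(y,ga)$ for each $a\in\gen{[y]}$;
\item $(y,1)\xrightarrow{a}(y',1)$ for each edge $y\xrightarrow{a}y'$ of $\calA_0$ with $a\in\gen{[y]}$;
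\item $(y,i_e(h))\xrightarrow{e}(y',t_e(h))$ for each edge $y\xrightarrow{e}y'$ of $\calA_0$ labelled by an edge $e$ of $A$, and each $h\in\bbA_e$.
\end{itemize}
\item Fold $\calA_1$ by Proposition \ref{prop:rounds}. Return the result $\calA_F$ and the image $v_0$ of $(o,1)$.
\end{enumerate}
Step 2 spends $O(M)$ operations on each vertex and edge of $\calA_0$. The total time is therefore $O(MN\log(|X|+1))$.

\section{Proof of correctness}\label{sec:correct}

Give $(y,g)$ the type of $y$. Folds identify only vertices of the same type.

\begin{lem}\label{lem:sat}
The graph $\calA_F$ has the following properties.
\begin{enumerate}
\item[(a)] The set of values of loops at $v_0$ is $H$.
\item[(b)] Every word over $\gen u$ can be read from every vertex $z$ of type $u$. The endpoint depends only on $z$ and the value $g$ of the word; we denote it by $zg$.
\item[(c)] If $z\xrightarrow{f}z'$ is an arrow labelled by an edge of $A$ or its reverse, then there is an arrow $z\,i_f(h)\xrightarrow{f}z'\,t_f(h)$ for each $h\in\bbA_f$.
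\end{enumerate}
\end{lem}

\begin{proof}
A path in $\calA_1$ from $(y,g)$ to $(y',g')$ has value $g^{-1}kg'$, where $k$ is the value of a path from $y$ to $y'$ in $\calA_0$. Indeed, this holds for each of the three kinds of edge. Since $\calA_1$ contains $\calA_0$, part (a) follows from Lemma \ref{lem:fold}. Part (b) holds because $z$ is the image of a vertex of a Cayley graph and $\calA_F$ is folded. In (c), the given arrow is the image of some $(y,i_f(h_0))\to(y',t_f(h_0))$. Replacing $h_0$ by $h_0h$ gives the required arrow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the $W_i$ are loop words. By (a), we need only show that a reduced loop word $U$ with value in $H$ labels a loop at $v_0$. Choose a loop at $v_0$ of value $\epsilon(U)$ with as few edge letters as possible. Suppose that it reads a pinch $fVf^{-1}$ from a vertex $z$, with $\epsilon(V)=t_f(h)$. By (b), (c) and foldedness, this subpath ends at $z\,i_f(h)$. We could replace it by a path reading a word for $i_f(h)$, contrary to the choice of the loop. So the label of the loop is reduced.

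Apply Theorem \ref{thm:nf} to this label and $U$. By (c), we may replace the arrow $z_j\to z_j'$ that reads $f_j$ by the arrow $z_j\,i_{f_j}(h_j)\to z_j'\,t_{f_j}(h_j)$. By (b), the subwords $V_j'$ of $U$ connect these arrows into a loop at $v_0$.

For arbitrary input words, choose for each vertex $u$ a path $\gamma_u$ in $A$ from $v$ to $u$, with $\gamma_v$ empty. The substitution $x\mapsto\gamma_{i(x)}x\gamma_{t(x)}^{-1}$ defines a retraction $\Bass(\bbA)\to\pi_1(\bbA,v)$. It turns the input into loop words with the same values and total length $O(N)$. The time bounds now follow from Section \ref{sec:sat}.
\end{proof}

\section{Folding over the integers}\label{sec:Z}

A \emph{weighted graph} is a finite directed graph with integer weights on its edges. Its \emph{size} is the number of vertices plus the total length of the weights. The weight of a path is the sum of the weights of its edges, negated for edges that are crossed backwards. Paths may repeat edges.

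The weights of the loops in a component form a group $d\Z$, and $d\ge0$ is the \emph{modulus} of the component. The weights of the paths from $z$ to $z'$ in this component form a coset of $d\Z$. Let $\delta(z,z')$ be the least absolute value in this coset, and write $z\equiv z'$ if it is zero.

\begin{prop}\label{prop:Z}
Suppose that a weighted graph $Z$ and a bound $S\ge2$ are given. Vertices, and edges of weight $0$ or $1$, are then added one at a time, and the size remains at most $S$. One can maintain the relation $\equiv$, reporting each merger of two classes when it occurs, in total time $\tO(S)$.
\end{prop}

There are two difficulties. A long weight may lie on the paths to many vertices, so we cannot store a coordinate for every vertex. Also, a modulus may drop many times, so we cannot reduce all stored coordinates each time it does.

Throughout this section $\tO$ hides powers of $\log S$, and
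\[
w=\lceil\log_2S\rceil+3,\qquad h_j=2^jw.
\]
We use the fact that products, quotients, gcds and continued fractions of $b$-bit integers can be computed with $b\log^{O(1)}b$ bit operations \cite{SS,Sch}. Since logarithmic factors are now harmless, we use disjoint sets and balanced search trees freely.

\subsection{Weights of paths in a forest}

\begin{lem}\label{lem:forest}
A weighted forest that grows by the addition of vertices and edges, up to size $\tO(S)$, can be maintained in total time $\tO(S)$ so that the weight of the path between two connected vertices is found in time $\tO(b)$. Here $b$ is any bound on the lengths of the edge weights.
\end{lem}

\begin{proof}
Say that an edge has class $j$ if the length of its weight lies in $[2^j,2^{j+1})$. We treat each of the $O(\log S)$ classes separately. Call the components left after deleting the edges of class $j$ \emph{cells}. Store an integer at each cell, so that the contribution of class $j$ to a path is the difference of the integers at its ends. One cell of each tree stores $0$, so these integers have length $\tO(2^j)$.

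When an edge joins two trees, consider the tree with fewer edges of class $j$, say $r$ of them. If $r=0$ and the new edge is not of class $j$, the single cell of this tree is absorbed by the adjacent cell, without arithmetic. Otherwise add the appropriate constant to its $r+1$ cells, and merge two cells if necessary. Charge this to its $r$ edges of class $j$, or to the new edge if $r=0$. Each edge of class $j$ is charged $O(\log S)$ times, at a cost of $\tO(2^j)$ each time. A query sums the contributions of the classes with $2^j\le b$.
\end{proof}

\subsection{Points on a shrinking circle}

We use the following observation twice. Suppose that points on a line or circle are kept in sorted order, together with a partition in which points at distance at most $\tau$ always share a class. This property is preserved if we insert a new point and unite it with each of its two neighbours that is within distance $\tau$. We call this a \emph{sorted insertion with threshold $\tau$}. On a circle, we sort by counterclockwise distance from the first point of the list.

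Let $\|x\|_d$ be the distance from a real number $x$ to $d\Z$.

\begin{lem}\label{lem:circle}
Let $\Delta\ge0$ and $w\le b=\tO(S)$ be integers. Consider an integer $d$ that satisfies $4S\Delta<d<2^b$ at all times, and an initially empty family of at most $S$ points. Each point is an integer of absolute value less than $2^b$, and repetitions are allowed. An operation inserts a point or replaces $d$ by a proper divisor. Call $x,x'$ \emph{close} if $\|x-x'\|_d\le\Delta$.

Then $r\ge1$ operations can be processed online in time $\tO(rb)$, while reporting at most $r$ close pairs, so that after each operation any two close points are joined by a chain of reported pairs.
\end{lem}

\begin{proof}
We use levels $j=0,\ldots,J$, where $J$ is least with $h_J\ge b$.

\emph{Approximations.} Level $j$ stores a present or former value $D_j$ of $d$, with $D_j\le2^{h_j}d$. Initially $D_j=d$. Put $\rho_j=2^{-3h_j}D_j$. Then $2^{-3h_j}d\le\rho_j\le2^{-2h_j}d$, and hence
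\begin{equation}\label{eq:rho}
\rho_j\le\frac d{64S},\qquad\rho_{j+1}\le\frac{\rho_j}8,\qquad\rho_J<\frac18.
\end{equation}
For each point $x$ we store an integer $0\le a_j(x)<2^{3h_j}$ such that $y_j(x)=a_j(x)\rho_j$ satisfies $\|y_j(x)-x\|_d\le\rho_j$. This inequality persists when $d$ is replaced by a divisor. In units of $2^{-3h_j}d$, the position of $y_j(x)$ on $\R/d\Z$ is the integer
\[
a_j(x)\,(D_j/d)\bmod 2^{3h_j}.
\]
We store $D_j/d$ and compute positions only when they are needed, each in time $\tO(h_j)$.

When $d$ changes, examine the levels in decreasing order. If $D_j>2^{h_j}d$, \emph{refresh} level $j$: set $D_j=d$, and obtain each $y_j(x)$ by rounding $y_{j+1}(x)$, modulo $d$, to a multiple of the new $\rho_j$. The error is at most $\rho_{j+1}+\rho_j/2\le\rho_j$. A refresh costs $\tO(h_j)$ per point. Level $j$ is refreshed at most $b/h_j$ times, and level $J$ is never refreshed.

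\emph{Partitions.} Call $x,x'$ \emph{$j$-close} if
\[
\|y_j(x)-y_j(x')\|_d\le\tau_j:=\Delta+3\rho_j.
\]
Close points are $j$-close, and $j$-close points satisfy $\|x-x'\|_d\le\Delta+5\rho_j$. By \eqref{eq:rho}, $j$-close points are $(j-1)$-close when $j\ge1$. As distances between points are integers, $J$-close is the same as close.

We maintain the partition $\Pi_j$ generated by $j$-closeness. Let $\Pi_{-1}$ have a single class. For each class of $\Pi_{j-1}$ we keep a \emph{$j$-list}, which is a search tree of its points sorted by the positions $y_j$. Points enter $j$-lists by sorted insertion with threshold $\tau_j$, and the resulting unions are made in $\Pi_j$. Any two $j$-close points share a $j$-list, so this generates $\Pi_j$. We report each pair that causes a merger in $\Pi_J$.

\emph{Updates.} Once the approximations are up to date, treat the levels in increasing order. The normal action at level $j$ is this: for each merger in $\Pi_{j-1}$, insert the points of the shorter $j$-list into the longer one. A new point starts in a class and a list of its own at every level, and is merged into the class of $\Pi_{-1}$.

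After a change of $d$ there is an exception. If $j=0$, or if level $j$ or $j-1$ has just been refreshed, rebuild all $j$-lists by inserting all the points again. Before doing so, reset $\Pi_j$ to singletons if level $j$ itself was refreshed. Otherwise keep $\Pi_j$, since its old unions remain valid.

We must justify the normal action after a change of $d$. In that case $y_{j-1}$ and $y_j$ are unchanged. On the old circle, the $y_j$-positions of two $(j-1)$-close points were at distance at most $\Delta+5\rho_{j-1}+2\rho_j\le\Delta+6\rho_{j-1}$. So each old $j$-list lay in an arc of length at most
\[
S(\Delta+6\rho_{j-1})<\frac d4+\frac{6d}{64}<\frac d2,
\]
where $d$ is the new modulus. Such an arc projects isometrically to $\R/d\Z$. Hence the list is still sorted and contains no new $j$-close pair.

\emph{Cost.} For each operation we compute the ratios $D_j/d$, the integer thresholds $\lfloor2^{3h_j}\tau_j/d\rfloor$ and, for a new point $x$, the $a_j(x)$. This takes time $\tO(b)$. The $j$-lists are rebuilt at most $3b/h_j$ times if $j\ge1$, and at most $b$ times if $j=0$. Between rebuildings each point is inserted $O(\log S)$ times, since its list doubles in size whenever it moves. An insertion costs $\tO(h_j)$. As $h_j\le2b$ and $h_0=\tO(1)$, each level costs $\tO(rb)$, including its refreshes.
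\end{proof}

\subsection{The proof of Proposition \ref{prop:Z}}

For $i\ge1$, call an edge \emph{$i$-light} if its weight has absolute value at most $2^{h_i}$. Let $T_i$ be the set of ends of the other edges, and put $\Delta_i=S2^{h_i}$. These sets are known at the start, because the edges added later are $1$-light. No edge is $0$-light, $T_0$ is the set of all vertices, and $\Delta_0=0$. Let $I\ge1$ be least with $T_I=\emptyset$. For $i\ge1$ at most $S/h_i$ edges fail to be $i$-light, so
\begin{equation}\label{eq:T}
I=O(\log S),\qquad|T_i|\,h_i=\tO(S)\quad(0\le i\le I).
\end{equation}
We remove the initial edges and put them back one at a time, keeping the sets $T_i$ fixed.

Call a component \emph{$i$-small} if its modulus satisfies $0<d\le4S\Delta_i$. It is then $(i+1)$-small, and every later component containing it is $i$-small. We maintain the moduli, and growing weighted forests $\Phi_0,\ldots,\Phi_I$ on the vertices of $Z$, with the following properties.
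\begin{enumerate}
\item[(F1)] Each edge of $\Phi_i$ is an $i$-light edge of $Z$ or joins two vertices of $T_i$. Its weight is that of a path in $Z$ with the same ends. The absolute value of this weight is at most $4S\Delta_i$, and at most $\Delta_i$ unless the component of $Z$ is $i$-small.
\item[(F2)] The ends of each $i$-light edge are connected in $\Phi_i$.
\item[(F3)] Let $i<I$, and let $t,t'\in T_i$ be connected in $\Phi_{i+1}$. If $\delta(t,t')\le\Delta_i$, or if their component of $Z$ is $i$-small, then they are connected in $\Phi_i$.
\end{enumerate}
By (F1) and \eqref{eq:T}, the forest $\Phi_i$ has size $\tO(S)$. Lemma \ref{lem:forest} gives the weights of its paths in time $\tO(h_i)$.

\begin{lem}\label{lem:levels}
If $z\equiv z'$, or if $z,z'$ lie in the same $i$-small component, then they are connected in $\Phi_i$.
\end{lem}

\begin{proof}
For $i=I$ this is (F2). Let $i<I$. By downward induction, $z,z'$ are connected in $\Phi_{i+1}$. By (F2) we may assume that no path of $i$-light edges joins them. Then there are disjoint simple paths of $i$-light edges, possibly empty, from $z$ and $z'$ to vertices $t,t'\in T_i$. These vertices are connected in $\Phi_{i+1}$, by (F2). The two paths have fewer than $S$ edges together, and none if $i=0$, so $z\equiv z'$ implies $\delta(t,t')\le\Delta_i$. Now apply (F3) and (F2).
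\end{proof}

All edges of $\Phi_0$ have weight zero. Its trees are therefore exactly the $\equiv$-classes, and its new edges are the mergers to be reported. A new vertex is isolated in every forest. It remains to describe the insertion of an edge $e$.

\emph{Updating the modulus.} If $e$ joins two components, take the gcd of their moduli. Otherwise let $i\ge1$ be least such that $e$ is $i$-light and its ends are connected in $\Phi_i$. Compute the weight $m$ of the loop formed by $e$ and the path in $\Phi_i$, and replace $d$ by $\gcd(d,m)$.

Computing $m$ costs $\tO(h_i)$. The index $i=1$ occurs at most $S$ times. If $i\ge2$, then either $e$ is not $(i-1)$-light, or it is $(i-1)$-light and joins two trees of $\Phi_{i-1}$. The first case occurs at most $S/h_{i-1}$ times. In the second case both trees meet $T_{i-1}$, by (F2), because they were already connected in $Z$. They are about to be merged, so this case occurs at most $|T_{i-1}|$ times. Thus the total cost and the total length of the numbers $m$ are $\tO(S)$.

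Call a gcd computation \emph{proper} if both arguments are nonzero; the others only move a pointer. A proper computation replaces two numbers by one that is no longer than the shorter of them. It therefore lowers the total length of the stored numbers by at least the length of the longer argument. Consequently all gcds together cost $\tO(S)$, and
\begin{equation}\label{eq:gcd}
\text{at most $\tO(S/h_i)$ proper gcds have a result exceeding $4S\Delta_i$.}
\end{equation}
With each modulus we record the least $i$, if any, for which it is $i$-small.

\emph{Updating the forests.} For $i=I,\ldots,0$, add $e$ to $\Phi_i$ if it is $i$-light and joins two trees, and then restore (F3) as follows.

For each tree $B$ of $\Phi_{i+1}$ that meets $T_i$ we keep a \emph{chart}. It has a root in $B\cap T_i$, and assigns to each $t\in B\cap T_i$ the weight $x(t)$ of the path in $B$ from the root to $t$. Thus $|x(t)|\le4S^2\Delta_{i+1}<2^{5h_i}$. The chart reports pairs of its vertices in one of three modes, according to the component of $Z$ containing $B$.
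\begin{enumerate}
\item[(A)] \emph{The component is not $(i+1)$-small.} By (F1), $|x(t)-x(t')|\le S\Delta_{i+1}$, while $d=0$ or $d>4S\Delta_{i+1}$. Hence $\delta(t,t')=|x(t)-x(t')|$. Use sorted insertion on the line, with threshold $\Delta_i$.
\item[(B)] \emph{It is $(i+1)$-small but not $i$-small.} Here $\delta(t,t')=\|x(t)-x(t')\|_d$. Use Lemma \ref{lem:circle} with $\Delta=\Delta_i$ and $b=5h_i$.
\item[(C)] \emph{It is $i$-small.} Pair every vertex of the chart with the root.
\end{enumerate}
If a reported pair $t,t'$ is not yet connected in $\Phi_i$, add an edge from $t$ to $t'$. Its weight is $x(t')-x(t)$ in mode (A), and a residue of least absolute value of this number modulo $d$ in the other modes. This ensures (F3) and preserves (F1).

The charts are updated in three steps. First, rebuild each chart whose mode has changed. These are found from a list of the vertices of $T_i$ in each component, which is scanned only when the mode of that component changes. Second, if a chart stays in mode (B) and its modulus has changed, pass it the new modulus. Third, for each new edge of $\Phi_{i+1}$ that joins two trees with charts, discard the smaller chart and insert its vertices, with new coordinates, into the larger. If only one of the trees has a chart, keep that chart.

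\emph{Cost of the charts.} Each vertex of $T_i$ changes mode at most twice and moves to a larger chart $O(\log S)$ times. So there are $\tO(|T_i|)$ insertions. By Lemma \ref{lem:levels}, a component in mode (B) has at most one chart. The second step therefore concerns at most two charts, and it occurs only after one of the gcds counted in \eqref{eq:gcd}. By Lemmas \ref{lem:forest} and \ref{lem:circle}, each insertion or change of modulus has amortized cost $\tO(h_i)$, including the treatment of reported pairs. By \eqref{eq:T} and \eqref{eq:gcd}, the total is $\tO(S)$ for each $i$. This proves Proposition \ref{prop:Z}.\qed

\section{Folding with exponents}\label{sec:exp}

Let $F=F(X)$ be a nontrivial free group of finite rank. Fix a finite set $\calC\supseteq X$ of nonempty cyclically reduced words, none of them a proper power, which is closed under cyclic permutation and disjoint from $\calC^{-1}$. A \emph{power graph} has \emph{letter edges}, labelled in $X$, and \emph{power edges}, labelled $c^n$ with $c\in\calC$ and $n\in\Z$. Its size is the number of vertices and edges plus the total length of the exponents. Paths have values in $F$, and $\approx$ is defined as before.

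\begin{prop}\label{prop:power}
The relation $\approx$ on a power graph $\calD$ of size $L$ can be computed in time $\tO(L)$.
\end{prop}

For $c\in\calC$, let $\sigma c$ be obtained by moving the first letter to the end. Let $c[n]$ be the word read from position $0$ to position $n\in\Z$ along $\cdots ccc\cdots$, where a copy of $c$ starts at $0$. In $F$ we have
\begin{equation}\label{eq:cocycle}
c[m]\cdot(\sigma^mc)[n]=c[m+n].
\end{equation}
The infinite words $c^\infty$, for $c\in\calC\cup\calC^{-1}$, are distinct because no $c$ is a proper power. Fix $\ell$ such that their prefixes of length $\ell$ are distinct.

\subsection{The algorithm}

We enlarge $\calD$ and maintain an equivalence relation $\sim$ on its vertices, initially equality. We also maintain a weighted graph $Z$. Its vertices are the pairs $(u,c)$, with $u$ a vertex of $\calD$ and $c\in\calC$, and its edges are:
\begin{enumerate}
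\item[(Z1)] $(u,c)\to(u',c)$ of weight $n|c|$, for each power edge $u\xrightarrow{c^n}u'$;
\item[(Z2)] $(u,c)\to(u',\sigma c)$ of weight $1$, for each letter arrow $u\to u'$ labelled by the first letter of $c$;
\item[(Z3)] $(u,c)\to(u',c)$ of weight $0$, for each $c$, whenever we unite $u$ and $u'$.
\end{enumerate}
Call $(u,c)$ \emph{open} if no letter arrow labelled by the first letter of $c$ starts in the $\sim$-class of $u$. Apply the following rules for as long as possible, always giving priority to the first.
\begin{description}
\item[Rule 1.] If $(u,c)\equiv(u',c)$ and $u\not\sim u'$, unite $u$ and $u'$.
\item[Rule 2.] If $(u,c)$ is open and a path of weight $n$, with $1\le n\le2\ell$, leads from it to some $(u',c')$, add to $\calD$ a new arc of letter edges from $u$ to $u'$ labelled $c[n]$.
\end{description}

Suppose that $u\sim u'$ implies $u\approx u'$, as it does initially. By \eqref{eq:cocycle}, a path of weight $n$ from $(u,c)$ to $(u',c')$ then has $c'=\sigma^nc$, and gives a path from $u$ to $u'$ of value $c[n]$. So Rule 1 preserves the implication. Rule 2 does not change the set of values of the paths between two existing vertices.

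Whenever Rule 1 does not apply, let $\Gamma$ be the graph formed by the letter edges on the $\sim$-classes, with duplicate edges merged. It is folded. Indeed, for $x\in X\subseteq\calC$, two arrows with the same label $x^{\pm1}$ from one class to $u$ and $u'$ give $(u,x)\equiv(u',x)$. Let $\bar Z$ be the corresponding quotient of $Z$, in which the edges (Z3) are collapsed and duplicate edges (Z2) are merged. In $\bar Z$, every path of weight zero is a loop. At most one edge (Z2) enters each vertex, and at most one leaves it.

\subsection{Analysis of the running time}

\begin{lem}\label{lem:count}
If $\calD$ has $k$ power edges, Rule 2 is applied at most $4k$ times.
\end{lem}

\begin{proof}
Mark the at most $2k$ ends of the edges (Z1). Call the components of $Z$ without these edges \emph{runs}. Suppose that Rule 2 is applied to a path from $z$ to $z'$. In $\bar Z$, the run of $z$ is a directed segment ending at $z$, so it contains no path of positive weight starting at $z$. The given path therefore uses an edge (Z1), and the runs of $z$ and $z'$ both contain marked vertices.

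If these runs are different, the new arc merges them. This can happen at most $2k$ times. If they are equal, the run acquires its first loop of nonzero weight. This happens at most once for each marked vertex.
\end{proof}

Thus $\calD$ always has $O(L)$ vertices, Rule 1 is applied $O(L)$ times, and the size of $Z$ has a bound $O(L)$ that is known in advance.

To detect when the rules apply, attach to each vertex $z$ of $Z$ a tail $z\to z_1\to\cdots\to z_{2\ell}$ of dummy vertices, with all weights $1$. Maintain $\equiv$ on the enlarged graph by Proposition \ref{prop:Z}. There is a path of weight $n$ from $z$ to $z'$ exactly when $z_n\equiv z'$. Each $\equiv$-class stores one ordinary vertex if it has any, and otherwise the list of its dummies. When two classes with ordinary vertices merge, queue the stored pair for Rule 1. When the class of $z_n$ first acquires an ordinary vertex $z'$, queue $(z,n,z')$ for Rule 2.

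Openness is tested by storing the set of outgoing letters for each $\sim$-class. A triple whose vertex $z$ is not open can be discarded, since $z$ never becomes open again. The queues receive $O(L)$ entries, and no rule applies once they are empty. The total time is $\tO(L)$.

\subsection{Correctness}

\begin{proof}[Proof of Proposition \ref{prop:power}]
It remains to show that $u\approx u'$ implies $u\sim u'$ when the algorithm stops. We do this by constructing a folded graph $\Gamma^+\supseteq\Gamma$, which is used only in the proof.

Let $z$ be a vertex of $\bar Z$ from which some path has positive weight. Let $n(z)$ be the least such weight and $z^+$ the endpoint of such a path. This endpoint is unique, since paths of weight zero are loops. The map $z\mapsto z^+$ is injective. For if $z_1^+=z_2^+$ and $n(z_1)\le n(z_2)$, there is a path from $z_2$ to $z_1$ of weight $n(z_2)-n(z_1)<n(z_2)$, and this weight must be zero.

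Write $z=(u,c)$ and $z^+=(u',c')$. If $z$ is not open, then $n(z)=1$ and $\Gamma$ has an arrow from $u$ to $u'$ labelled $c[1]$. If $z$ is open, then $n(z)>2\ell$, because Rule 2 does not apply. In that case attach to $\Gamma$ an arc from $u$ to $u'$ labelled $c[n(z)]$.

Read from $u$, this arc spells a prefix of $c^\infty$, and its first letter cannot be read at $u$ in $\Gamma$. Read from $u'$, it spells a prefix of $(c'^{-1})^\infty$. Again its first letter cannot be read at $u'$ in $\Gamma$: otherwise an edge (Z2) would enter $z^+$, giving a path of weight $n(z)-1>0$ from $z$. By injectivity of $z\mapsto z^+$, the arc ends at a given vertex correspond to distinct words in $\calC\cup\calC^{-1}$. Their first $\ell$ letters therefore form distinct words.

At each vertex, fold these initial segments of length $\ell$ into a tree. Distinct arc ends reach distinct leaves, and the two segments of an arc are separated by at least one edge. The arc labels are freely reduced, so the resulting graph $\Gamma^+$ is folded. It contains $\Gamma$ as a subgraph.

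We claim that a path of weight $n\ge0$ from $z=(u,c)$ to $z'=(u',c')$ in $\bar Z$ gives a path labelled $c[n]$ from $u$ to $u'$ in $\Gamma^+$. If $n=0$, then $z=z'$. If $n>0$, then $n(z)\le n$ and there is a path of weight $n-n(z)$ from $z^+$ to $z'$, so the claim follows by induction. In particular, every edge of $\calD$ is realized by a path of the same value in $\Gamma^+$. If $u\approx u'$, their classes are thus joined by a path of trivial value in a folded graph, and so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The case of finite $G$ is immediate. Otherwise fix a free normal subgroup $F=F(X)$ of finite index $q$, and a transversal $R\ni1$. Let $\bar g\in R$ represent $Fg$. No nontrivial element of $F$ is conjugate in $F$ to its inverse. We can therefore choose $\calC$ so that each of the finitely many elements $ty^qt^{-1}$, with $t\in R$ and $y\in Y$, has the form $Vc^kV^{-1}$ with $V\in F$, $c\in\calC$ and $k\in\Z$. For $n=aq+r$ with $0\le r<q$,
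\begin{equation}\label{eq:lift}
ty^n\,\overline{ty^n}^{\,-1}=V\,c^{ka}\,V^{-1}\bigl(ty^r\,\overline{ty^r}^{\,-1}\bigr).
\end{equation}

Form a graph $\calB$ with a loop at a vertex $o$ for each $W_i$, and an arc from $o$ to a new vertex $o_j$ for each $U_j$, using one edge for each power $y^n$. Then $U_j\in H$ if and only if some path from $o$ to $o_j$ has value $1$. For each edge $u\xrightarrow{y^n}u'$ and each $t\in R$, join $(u,t)$ to $(u',\overline{ty^n})$ by an arc spelling the right side of \eqref{eq:lift}, with one power edge and boundedly many letter edges. This gives a power graph $\calD$ of size $O(L)$.

A path from $o$ to $u$ of value $g$ lifts to a path from $(o,1)$ to $(u,\bar g)$ of value $g\bar g^{-1}$. Up to backtracking, all paths from $(o,1)$ to vertices $(u,t)$ arise in this way. Hence $U_j\in H$ if and only if $(o,1)\approx(o_j,1)$, and Proposition \ref{prop:power} applies.

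For the index, omit the $U_j$. The values of the loops at $(o,1)$ form $H\cap F$, in $\calD$ and hence also in $\Gamma^+$. This subgroup has finite index in $F$ exactly when all vertices of the base component of $\Gamma^+$ have degree $2|X|$, and the index is then their number \cite{Sta,KM}. If $G$ is not virtually cyclic, then $|X|\ge2$. Each attached arc leaves a vertex of degree two in $\Gamma^+$, and no arc is attached at a vertex of degree $2|X|$ in $\Gamma$. So the test and the count can be made in the base component of $\Gamma$. Finally $[G:H]=[G:HF]\,[F:H\cap F]$, and the first factor is computed in $G/F$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Membership, equality and freeness}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Identify the group with some $\pi_1(\bbA,v)$ and replace each generator by a fixed loop word. A loop word can be reduced in one pass, using a stack of alternating vertex group elements and edge letters. Multiply each vertex letter into the top element. When an edge letter completes a pinch $f\,t_f(h)\,f^{-1}$, remove the pinch and multiply the new top element by $i_f(h)$. Otherwise push the edge letter and an identity element. Each letter costs $O(1)$. Theorem \ref{thm:main} now decides membership, and equality is decided by testing the generators of each subgroup in the graph of the other.

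A subgroup $H$ is free exactly when it is torsion-free, and each element of finite order has the form $\epsilon(WVW^{-1})$, where $W$ is a path word from $v$ to some $u$ and $V$ is a word over $\gen u$ \cite{Ser}. If $W$ has as few edge letters as possible, then $WVW^{-1}$ is reduced. If its value lies in $H$, it labels a loop at $v_0$, and $V$ labels a loop at the end of $W$ because $\calA_F$ is folded. Conversely, $zg=z$ with $g\ne1$ gives torsion in $H$. So $H$ is free if and only if $zg\ne z$ for every vertex $z$ and every nontrivial $g$ in the vertex group of its type. This takes $O(1)$ operations per vertex.
\end{proof}

\subsection{Powers of arbitrary words}

The \emph{orthogonal vectors problem} asks whether two given lists of $n$ vectors in $\{0,1\}^D$ contain vectors, one from each list, with inner product zero. The strong exponential time hypothesis implies that it cannot be solved in time $n^{2-\eta}D^{O(1)}$ for any $\eta>0$ \cite{Wil}. The next reduction adapts to folded graphs an idea used in \cite{ABBK} for automata reading compressed strings.

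\begin{prop}\label{prop:lower}
Assume the strong exponential time hypothesis, and let $\eta>0$. Given exponent words over $\{a,b\}$ generating $H\le F(a,b)$, a word $p$ and a binary integer $n$, of total size $L$, one cannot decide whether $p^n\in H$ in time $O(L^{2-\eta})$.
\end{prop}

\begin{proof}
Let the lists be $(\alpha_i)_{i\in\Z/n}$ and $(\beta_j)$. Define a folded graph on $\Z/n\times\Z/(D+1)$ with edges
\[
(i,t)\xrightarrow{x_k}(i,t+\alpha_{ik}),\qquad
(i,t)\xrightarrow{y}(i,t)\ \ (t\ne0),\qquad
(i,0)\xrightarrow{z}(i+1,0),
\]
where $1\le k\le D$. The subgroup $H$ read at $(0,0)$ is generated by $z^n$ and, for each $0\le i<n$, by $O(D^2)$ words $z^iWz^{-i}$ with $|W|=O(D)$. Put
\[
V_j=\prod_kx_k^{\beta_{jk}},\qquad p=\Bigl(\prod_jV_j\,y\,V_j^{-1}\Bigr)z.
\]
The word $p$ can be read from $(i,0)$ exactly when $\alpha_i$ is orthogonal to no $\beta_j$, and it then ends at $(i+1,0)$. Free reduction of $p^n$ cancels only letters $x_k^{\pm1}$, which can be read everywhere. Hence $p^n\in H$ if and only if there is no orthogonal pair. Now apply the embedding $z\mapsto b$, $x_k\mapsto a^kba^{-k}$, $y\mapsto a^{D+1}ba^{-D-1}$. The resulting instance has size, and can be built in time, $n(D\log n)^{O(1)}$.
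\end{proof}

\subsection{The proof of Theorem \ref{thm:intro}}

As in \cite{GS,Loh,CT}, we convert matrices to words by the Euclidean algorithm. Let $Y$ consist of
\[
E=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
After left multiplication by an element of the finite group $\langle B,C\rangle$, an input matrix has the form $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\ge c\ge0$. Let $q_1,\ldots,q_r\ge1$ be the quotients of the Euclidean algorithm on $(a,c)$. Then
\[
r=O(\log(a+1)),\qquad\prod q_i\le a,\qquad\sum q_i\le a+c.
\]
Since $\gcd(a,c)=1$, the matrix $Q=E^{q_1}C\cdots E^{q_r}C$ has the same first column as $A$. Thus $A=QE^n$ or $A=QBE^n$ for some $n$. The upper right entry $a'$ of $Q$ satisfies $0\le a'\le a$, and $b=na\pm a'$, so $|n|\le|b|+1$.

This writes $A$ as an exponent word whose size is linear in the total length of its entries. The $q_i$ are found in quasi-linear time by \cite{Sch}. So are $Q$ and $n$, by multiplying the factors in a balanced binary tree. As $\GL$ is virtually free and not virtually cyclic \cite{Ser}, Theorem \ref{thm:exp} gives the first assertion. Written out in full, the same words have total length $O(N)$ and are produced by $O(N)$ pointer and arithmetic operations. Corollary \ref{cor:linear} gives the second assertion.\qed

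\end{document}
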